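# The law of the absorption time of obliquely reflected Brownian motion in a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the time at which obliquely reflected Brownian motion with drift hits the vertex of a wedge. We compute $\mathbb E_z[e^{-\lambda T};T<\infty]$ explicitly as a function of the starting point $z$, for every $\lambda\ge0$, every drift, every opening in $(0,2\pi)$, and all reflection angles for which the vertex can be hit. The formula is one integral of double sine functions plus finitely many exponentials. At $\lambda=0$ it inverts the transform found by Ernst, Franceschi and Huang and removes their restrictions on the parameters. We deduce exact asymptotics, with constants, at the vertex, at infinity in every direction, and, for zero drift, at large times.

## 1. Setting and previous results

Let $W=\{re^{i\theta}:r\ge0,\ 0\le\theta\le\beta\}$ with $0<\beta<2\pi$. Face 1 is $\{\theta=0\}$ and face 2 is $\{\theta=\beta\}$. The reflection vectors are $v_1=e^{i\delta}$ and $v_2=e^{i(\beta-\epsilon)}$, where $\delta,\epsilon\in(0,\pi)$. Up to the hitting time $T$ of $0$, the process is
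$$Z_t=z+X_t+\mu t+v_1L^1_t+v_2L^2_t .$$
Here $X$ is a standard planar Brownian motion, $\mu\in\mathbb R^2$, and $L^j$ is continuous, nondecreasing, and increases only on face $j$. After $T$ the process stays at $0$. This continuous strong Markov process exists and is unique in law [VW, LLR]. A linear change of variables gives the quadrant model with any nondegenerate covariance. Put
$$\alpha=(\delta+\epsilon-\pi)/\beta .$$
If $\alpha\le0$, the vertex is never hit, by [VW, Theorem 2.2] and Girsanov's theorem. **We assume only that $\alpha>0$.**

The best previous results that I know of are the following; see also the 2026 survey [F].

* Ernst, Franceschi and Huang [EFH] assume that $\beta<\pi$, that $\alpha\ge1$, and that $\mu$ is interior to $W$. Their main formula (Theorem 30) gives the *spatial Laplace transform* of $\mathbb P_z(T=\infty)$ along a face in terms of a Cauchy integral. They note that its inversion is not explicit in general (Remark 31). They obtain the order $r^\alpha$ at the vertex and, under an extra hypothesis, the decay along a face, both with unspecified constants. Other directions are not treated (Remark 19).
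* Under the same assumptions, the probability itself is known for integer $\alpha$. It is one exponential for $\alpha=1$ ([EFH]; [FR] for orthants). Flin and Franceschi [FF] show that it is a finite sum of exponentials, up to polynomial factors, exactly when $\alpha\in\mathbb N$. They also simplify the transform when $\alpha\in\mathbb Z+\frac\pi\beta\mathbb Z$.
* Harrison [H] expresses the escape probability through the stationary law of a dual process. Hobson and Rogers [HR] classify recurrence in the quadrant, and [LLR] contains results on whether the vertex is reached.
* For $\mu=0$, Menshikov and Williams [MW] identify $\alpha/2$ as the critical exponent for moments of passage times.

Theorem 1 gives the probability itself, and more generally the whole law of $T$, with no restriction on the parameters. To my knowledge it is new even for $\lambda=0$ in the setting of [EFH], when $\alpha\notin\mathbb N$. Theorems 2–4 sharpen and extend the asymptotic and structural results above. The zero-or-positive criterion in Theorem 2 overlaps with [HR, LLR].

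The method of superposing plane waves with a density that solves two reflection equations is due to Sommerfeld and Malyuzhinets in diffraction theory [M]. The recursion (2) is of the kind used in [DM, FF]. What makes the answer explicit here is that the normalizing integral is a hyperbolic Askey–Wilson integral.

## 2. Results

Put
$$\eta_1=\pi-\delta,\qquad \eta_2=\pi-\epsilon,\qquad \gamma=\beta+\eta_1+\eta_2=\pi+\beta(1-\alpha),\qquad Q=2\pi+2\beta .$$
Thus $\alpha>0$ means $\eta_1+\eta_2<\pi$, or equivalently $2\gamma<Q$.

Let $G$ be the hyperbolic gamma function (the reciprocal of the double sine function) with periods $2\pi$ and $2\beta$. It is the meromorphic continuation of
$$G(x)=\exp\int_0^\infty\Big(\frac{\sinh((Q-2x)t)}{2\sinh(2\pi t)\sinh(2\beta t)}-\frac{Q-2x}{8\pi\beta t}\Big)\frac{dt}t,\qquad 0<\Re x<Q .$$
Signs $\pm$ inside $G$ denote the product over all independent choices of signs.

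For parameters $b_1,b_2$, define
$$\Phi(s)=\sin\frac{\pi s}{\beta}\;G\big(\beta+\eta_1\pm b_1\pm(\beta-s)\big)\,G(\beta+\eta_2\pm b_2\pm s),$$
$$K=G(2\beta+2\eta_1)\,G(2\beta+2\eta_2),\qquad N=\frac{G(2\gamma)}{\sqrt{\pi\beta}\;K\;G(\gamma\pm b_1\pm b_2)} .$$
For $j\in\{1,2\}$ write $j'=3-j$, $\sigma_j=b_j-\eta_j$ and $B_j(s)=\cos b_j-\cos(s+\eta_j)$. Set
$$A_{j,0}=\frac{G(2\gamma)\,G(2b_j)\,G(\beta+\eta_{j'}+\sigma_j\pm b_{j'})}{G(2\sigma_j)\,G(2\beta+2\eta_{j'})\,G(\gamma+b_j\pm b_{j'})},\tag{1}$$
$$A_{j,n}=-A_{j,n-1}\frac{B_l(n\beta-\sigma_j)}{B_l(\sigma_j-n\beta)},\qquad l=j\text{ for even }n,\quad l=j'\text{ for odd }n.\tag{2}$$
For $\theta\in[0,\beta]$ define the reflected angles
$$(\theta_{1,n})_{n\ge0}=(\theta,\,2\beta-\theta,\,2\beta+\theta,\,4\beta-\theta,\dots),\qquad(\theta_{2,n})_{n\ge0}=(\beta-\theta,\,\beta+\theta,\,3\beta-\theta,\,3\beta+\theta,\dots).$$
Finally, let
$$H(re^{i\theta})=N\int_{\mathbb R}e^{-r\cosh t}\,\Phi(\theta+it)\,dt+\sum_{(j,n):\ \theta_{j,n}<\sigma_j}A_{j,n}\,e^{-r\cos(\sigma_j-\theta_{j,n})}.\tag{3}$$
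The sum is finite. Individual terms can be singular when some $\theta_{j,n}=\sigma_j$, or when $(\eta_1,\eta_2,b_1,b_2)$ lies on certain hyperplanes. We prove that these singularities of (3) are removable, and $H$ is defined there by continuity.

**Theorem 1 (law of $T$).** Let $\mu\in\mathbb R^2$ and $\lambda\ge0$, not both zero. Put
$$k=\sqrt{|\mu|^2+2\lambda},\qquad b_j=\arccos(\mu\cdot v_j/k)\in[0,\pi].$$
Then for all $z\in W$,
$$\boxed{\ \mathbb E_z\big[e^{-\lambda T};\,T<\infty\big]=e^{-\mu\cdot z}\,H(kz).\ }$$
In particular, $\lambda=0$ gives the absorption probability.

In the remaining theorems the $b_j$ have these values. Let $h(z)=r^\alpha\sin(\eta_1+\alpha\theta)$, the harmonic function of [VW].

**Theorem 2 (escape from near the vertex).** Let $\lambda=0$ and $\mu=me^{i\omega}$ with $m>0$. Let $\phi\in(0,2\pi]$ be congruent to $\omega+\eta_1$ modulo $2\pi$.

If $\phi\ge\gamma$, then $T<\infty$ almost surely from every starting point. If $\phi<\gamma$, then $\mathbb P_z(T=\infty)>0$ for all $z\ne0$, and $\mathbb P_z(T=\infty)\sim C_\mu h(z)$ as $z\to0$, uniformly in $\theta$, where
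$$C_\mu=\frac{\Gamma(1-\alpha)}{\alpha}\,N\Big(\frac m2\Big)^\alpha\ \ (\alpha<1),\qquad C_\mu=\frac{2\,(m/2)^\alpha}{\Gamma(1+\alpha)\,K\,G(2\phi)\,G(2\gamma-2\phi)}\ \ (\alpha\ge1).$$

**Theorem 3 (all directions at infinity).** Put $d_1=\sigma_1-\theta$, $d_2=\sigma_2-(\beta-\theta)$ and $d=\max(d_1,d_2)$. For $0<\theta<\beta$, as $r\to\infty$,
$$H(re^{i\theta})\sim\begin{cases}\sqrt{2\pi}\,N\Phi(\theta)\,r^{-1/2}e^{-r},&d<0,\\[2pt] \frac12\sum_{j:\,d_j=0}A_{j,0}\,e^{-r},&d=0,\\[2pt] \sum_{j:\,d_j=d}A_{j,0}\,e^{-r\cos d},&d>0.\end{cases}$$
On the face $\theta=0$ (the other face is symmetric), $H(r)\sim Cr^\nu e^{-r\cos(\max(d,0))}$, with $\nu$ as follows.

| Case | $\nu$ |
|---|---|
| $d<0$ | $-3/2$ |
| $d=0$ and $d_1\ne d_2$ | $-1/2$ |
| $d_1=d_2=0$ | $0$ |
| $d>0$ and $d_1\ne d_2$ | $0$ |
| $d_1=d_2>0$ | $1$ |

All leading constants are finite and strictly positive. The values of $C$ are given in Section 7.

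**Theorem 4.**

(a) The function in Theorem 1 is a finite sum of polynomials times exponentials of linear forms in $z$ if and only if $N=0$. Equivalently, one of the numbers $\gamma\pm b_1\pm b_2$ lies in $\{0,-2\beta,-4\beta,\dots\}$. For $\mu=0$, this says that $\alpha$ is an odd integer.

(b) If $\mu=0$ and $z\neq0$, then as $t\to\infty$,
$$\mathbb P_z(T>t)\sim C_*\,h(z)\,(8t)^{-\alpha/2},\qquad C_*=\frac{2\,G(2\gamma)}{\alpha\sqrt\beta\;\Gamma(\frac{1+\alpha}2)\,K\,G(\gamma)^2\,G(\gamma+\pi)^2}.$$

For example, if $\alpha=1$ then $b_1+b_2=\gamma=\pi$, $N=0$ and $A_{j,0}=1$. Formula (3) becomes $e^{-r\cos(\sigma_1-\theta)}$, which gives the exponential formula of [EFH]. In this case $C_*=4/\sqrt\pi$, which gives the tail of a one-dimensional Brownian hitting time.

## 3. Preliminaries

### The function $G$

We use four published facts. The first three are in [R1, Section III], in a different normalization.

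**(G1)** $G(x+2\beta)=2\sin\frac x2\,G(x)$, $\ G(x+2\pi)=2\sin\frac{\pi x}{2\beta}\,G(x)$, and $G(x)G(Q-x)=1$.

**(G2)** The poles of $G$ are $-2\beta n-2\pi l$ and its zeros are $Q+2\beta n+2\pi l$, for integers $n,l\ge0$. Multiplicities equal the number of such representations. Also $G>0$ on $(0,Q)$ and $\operatorname{Res}_0G=\sqrt{\beta/\pi}$. With (G1), this gives $G(2\pi)=\sqrt{\pi/\beta}$.

**(G3)** There are $c_0\in\mathbb R$ and $\kappa>0$ such that, as $\Im x\to\pm\infty$ and uniformly for bounded $\Re x$,
$$G(x)=\exp\Big(\mp i\Big[\frac{(x-Q/2)^2}{8\beta}-c_0\Big]\Big)\big(1+O(e^{-\kappa|\Im x|})\big).$$

**(G4)** (Hyperbolic Askey–Wilson integral [R2, S]; in this normalization, [SS, (63)].) If $u_1,\dots,u_4>0$ and $\sum u_a<Q$, then
$$\int_{\mathbb R}\sinh t\,\sinh\frac{\pi t}\beta\prod_{a=1}^4G(u_a\pm it)\,dt=\sqrt{\pi\beta}\;\frac{\prod_{a<a'}G(u_a+u_{a'})}{G(u_1+u_2+u_3+u_4)}.$$

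### The parameter domain

Fix $\beta$ and regard $p=(\eta_1,\eta_2,b_1,b_2)$ as a point of $\mathbb C^4$. Let $D$ be the convex open set on which all imaginary parts lie in $(-1,1)$ and the real parts satisfy
$$\eta_j>0,\qquad\eta_1+\eta_2<\pi,\qquad|b_j|<\pi+\eta_j,\qquad\gamma+|b_1|+|b_2|<Q .$$
By (G2), $N$ is holomorphic on $D$. Let $D_0$ be the nonempty open subset where $|\Re b_j|<\Re\eta_j$ for $j=1,2$.

The parameters of Theorem 1 lie in $D$. Indeed, $b_j$ is the angle in $\mathbb R^3$ between $(\mu,\sqrt{2\lambda})$ and $(v_j,0)$, and $v_1\cdot v_2=\cos\gamma$. A spherical triangle has perimeter at most $2\pi$, so
$$b_1+b_2\le\max(\gamma,\,2\pi-\gamma).\tag{4}$$
(For $\gamma\ge2\pi$ this is trivial.) Hence $\gamma+b_1+b_2\le\max(2\gamma,2\pi)<Q$.

### The function $\Phi$

Put $u_1=\eta_1-b_1$, $u_2=\eta_1+b_1$, $u_3=\beta+\eta_2-b_2$ and $u_4=\beta+\eta_2+b_2$. These are affine coordinates on $\mathbb C^4$, and $\Re u_a>-\pi$ on $D$.

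The poles of the eight $G$-factors of $\Phi$ lie in $|\Im s|<2$ and form two families:

* *left poles* $-u_a-2\beta n-2\pi l$;
* *right poles* $u_a+2\beta n+2\pi l$, with $n\ge1$ when $a\le2$.

By (G1),
$$\Phi(s)=2B_1(-s)\sin\frac{\pi s}\beta\prod_aG(u_a\pm s).$$
Also, $\Phi$ is unchanged if we exchange the two faces and replace $s$ by $\beta-s$. Therefore
$$B_1(s)\Phi(s)\quad\text{and}\quad B_2(s)\Phi(\beta-s)\quad\text{are odd functions of }s.\tag{5}$$
The even part of $t\mapsto\Phi(it)$ is
$$w(t)=2\sin\eta_1\,\sinh t\,\sinh\frac{\pi t}\beta\prod_aG(u_a\pm it).\tag{6}$$

By (G3), $G(u\pm s)\sim e^{i(Q/2-u)s/(2\beta)}$ as $\Im s\to+\infty$, with exponentially small relative error. The two groups of $G$-factors in $\Phi$ thus behave like $e^{i\delta(s-\beta)/\beta}$ and $e^{i\epsilon s/\beta}$. The lower half-plane is similar. After decreasing $\kappa$ if necessary,
$$\Phi(s)=\pm\frac1{2i}\,e^{\pm i(\alpha s+\eta_1)}\big(1+O(e^{-\kappa|\Im s|})\big),\qquad\Im s\to\pm\infty.\tag{7}$$
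This is uniform for bounded $\Re s$ and locally uniform in $p\in D$.

## 4. Construction of $H$

For $z=(z_1,z_2)=re^{i\theta}$, write
$$E_s(z)=e^{-z_1\cos s-z_2\sin s}=e^{-r\cos(s-\theta)}.$$
Let $q_{1,n}=\sigma_1-n\beta$ for even $n$, and $q_{1,n}=(n+1)\beta-\sigma_1$ for odd $n$. Let $q_{2,n}$ be $\beta$ minus the same expression with $\sigma_2$ in place of $\sigma_1$. Then $E_{q_{j,n}}(z)=e^{-r\cos(\sigma_j-\theta_{j,n})}$. For $c\in[0,\beta]$, let $c_{j,n}$ denote the reflected angles of $c$.

**Proposition 5.** There is a function $H(z;p)$ on $W\times D$, continuous in $z$, holomorphic in $p$, and jointly analytic for $z\ne0$, with the following properties.

(a) $\Delta H=H$ on $W\setminus\{0\}$, $\ \partial_{v_j}H=(\cos b_j)H$ on face $j$ away from $0$, and $H(0)=1$.

(b) If $c\in[0,\beta]$ and $|\theta-c|<\pi/2$, then
$$H=J_c(z;p)+N\int_{|t|>3}E_{c+it}(z)\,\Phi(c+it)\,dt,\tag{8}$$
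where $J_c$ is holomorphic on $\mathbb C^2\times D$ and locally bounded, uniformly in $c$.

(c) Let $p\in D$ be real with $b_j\in[0,\pi]$. Call $c\in[0,\beta]$ *admissible* if $c_{j,n}\ne\sigma_j$ for all $j,n$. For such $c$ and $|\theta-c|<\pi/2$,
$$H=N\int_{\mathbb R}E_{c+it}(z)\,\Phi(c+it)\,dt+\sum_{c_{j,n}<\sigma_j}P_{j,n}(z)\,E_{q_{j,n}}(z).\tag{9}$$
Each $P_{j,n}$ is a polynomial. It equals the constant $A_{j,n}$ whenever $A_{j,n}$ is holomorphic at $p$.

Taking $c=\theta$ in (9) shows that $H$ is the continuous extension of (3).

*Proof.* **Step 1: $p\in D_0$.** The strip $0\le\Re s\le\beta$ contains no pole and separates the two families. Define
$$H=\frac Ni\int_{c+i\mathbb R}E_s(z)\,\Phi(s)\,ds,\qquad c\in[0,\beta],\quad|c-\theta|<\pi/2 .$$
We have $|E_{c+it}(z)|=e^{-r\cos(c-\theta)\cosh t}$. Together with (7), this shows that the integral converges, is independent of $c$, is continuous at $z=0$, and may be differentiated under the integral sign when $z\ne0$. Since $\Delta E_s=E_s$, we get $\Delta H=H$.

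Next, $(\partial_{v_1}-\cos b_1)E_s=-B_1(s)E_s$. On face 1 take $c=0$. There $E_s$ is even in $s$, so the boundary condition follows from (5). Face 2 is symmetric.

For real $p\in D_0$, (6) and (G4) give
$$\int_{\mathbb R}\Phi(it)\,dt=2\sin\eta_1\,\sqrt{\pi\beta}\;\frac{G(2\eta_1)\,G(2\beta+2\eta_2)\,G(\gamma\pm b_1\pm b_2)}{G(2\gamma)}=\frac1N,$$
because $2\sin\eta_1\,G(2\eta_1)=G(2\beta+2\eta_1)$. By the identity theorem, $H(0)=1$ on all of $D_0$.

**Step 2: continuation to $D$.** By (7), the integral in (8) is holomorphic in $p\in D$, jointly analytic for $z\neq0$, and continuous up to $z=0$. It remains to continue
$$J_c=\frac Ni\int_{c-3i}^{c+3i}E_s(z)\,\Phi(s)\,ds .$$

Let $\Sigma\subset D$ be the set where some left pole equals some right pole. For $p\notin\Sigma$, integrate along a path in $|\Im s|\le3$ with the same endpoints, having all left poles on its left and all right poles on its right. By Cauchy's theorem the value does not depend on the path. It is holomorphic on $\mathbb C^2\times(D\setminus\Sigma)$.

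A collision requires $u_a+u_{a'}=-2\beta n-2\pi l$ for some $n,l\geq 0$. Since $\Re u_a>-\pi$, we have $l=0$, and the poles of $G$ involved are simple. The sums $u_1+u_2$ and $u_3+u_4$ have positive real part. So $\Sigma$ is a finite union of hyperplanes of two types:
$$\text{(i)}\ \ \gamma\pm b_1\pm b_2=-2\beta n,\qquad\qquad\text{(ii)}\ \ u_a=-\beta n .$$

Consider a point lying on exactly one of these hyperplanes. Each collision there involves exactly one left and one right pole, since a third pole would put the point on a second hyperplane. For nearby $p$, move the path across each colliding left pole $q$. The new integral is holomorphic near the point. Each residue collected is $\sin(\pi q/\beta)$ times a function with at most a simple pole along the hyperplane.

In type (i), this pole is cancelled by the zero of $N$. In type (ii), we have $q\in\beta\mathbb Z$ on the hyperplane, so it is cancelled by $\sin(\pi q/\beta)$. Thus $J_c$ extends holomorphically outside a set of complex codimension two. By Riemann's second extension theorem, it extends to all of $\mathbb C^2\times D$.

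The difference $J_c-J_0$ consists of integrals over two horizontal segments at heights $\pm3$, which gives the uniform local bound. Now define $H$ by (8). Independence of $c$ and the identities in (a) pass from $D_0$ to $D$ by the identity theorem.

**Step 3: residues.** Let $p$ and $c$ be as in (c). Since $b_j\in[0,\pi]$, the only left poles to the right of $c$, and the only right poles to its left, are the $q_{j,n}$ with $c_{j,n}<\sigma_j$.

For generic parameters near $p$ these poles are simple. Straightening the path gives (9), with coefficient $2\pi N\operatorname{Res}_q\Phi$ at a left pole and $-2\pi N\operatorname{Res}_q\Phi$ at a right pole. By (G2),
$$\operatorname{Res}_{\sigma_1}\Phi=\sqrt{\tfrac\beta\pi}\,\sin\tfrac{\pi\sigma_1}\beta\;G(2\beta-2\sigma_1)\,G(2b_1)\,G(2\beta+2\eta_1)\,G(\beta+\eta_2+\sigma_1\pm b_2)\,G(\gamma-b_1\pm b_2).$$
By (G1), $2\sin\frac{\pi\sigma_1}\beta\,G(2\beta-2\sigma_1)=G(Q-2\sigma_1)=1/G(2\sigma_1)$. This gives (1) for $j=1$, and $j=2$ is symmetric.

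The poles $q_{j,n-1}$ and $q_{j,n}$ belong to opposite families and are mirror images in $0$ or in $\beta$. An odd function has equal residues at opposite points, so (5) gives (2).

Finally, restrict this identity to a generic complex line $p+\zeta p'$ and take the constant term of the Laurent expansion at $\zeta=0$. Both $H$ and the integral are regular there. Every $s$-derivative of $E_s(z)$ is a polynomial in $z$ times $E_s(z)$. This proves (9) at $p$. ∎

## 5. Proof of Theorem 1

Let $\mathcal L=\frac12\Delta+\mu\cdot\nabla$ and $F(z)=e^{-\mu\cdot z}H(kz)$. By Proposition 5(a), $F$ is continuous on $W$, smooth away from $0$, and
$$\mathcal LF=\lambda F,\qquad\partial_{v_j}F=0\text{ on face }j,\qquad F(0)=1 .$$

We first show that $F$ is bounded when $\lambda$ is large. Let $\eta=\min(\eta_1,\eta_2)<\pi/2$. As $\lambda\to\infty$ we have $b_j\to\pi/2$. So for large $\lambda$,
$$\sigma_j\le\pi/2-\eta/2\qquad\text{and}\qquad k\sin(\eta/4)>|\mu| .$$
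Choose finitely many admissible $c$ such that every $\theta$ is within $\eta/4$ of one of them. In (9), the integral is then $O(e^{-r\cos(\eta/4)})$, and every pole in the sum satisfies $|q_{j,n}-\theta|\le\pi/2-\eta/4$. Hence $|H(z)|$ is at most a polynomial in $r$ times $e^{-r\sin(\eta/4)}$, and $F$ is bounded.

Let $T_\rho$ be the hitting time of $\{|z|\le\rho\}$. By Itô's formula, $e^{-\lambda(t\wedge T_\rho)}F(Z_{t\wedge T_\rho})$ is a bounded martingale. Letting $\rho\to0$ and then $t\to\infty$ gives $F(z)=\mathbb E_z[e^{-\lambda T};T<\infty]$ for all large $\lambda$.

Both sides are real-analytic in $\lambda\in(0,\infty)$. For $F$ this holds because $k,b_1,b_2$ are analytic in $\lambda$ and $p$ stays in $D$. The identity therefore holds for all $\lambda>0$. If $\mu\ne0$, it holds at $\lambda=0$ by continuity and monotone convergence. ∎

## 6. The vertex: proofs of Theorems 2 and 4

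Throughout this section $p$ is real and $n=\lfloor\alpha\rfloor+1$.

**Lemma 6.** For some $\varepsilon\in(0,n-\alpha)$, as $r\to0$,
$$(-\partial_r)^nH=2^{-\alpha}N\,\Gamma(n-\alpha)\,r^{-n}h(z)+O(r^{\alpha-n+\varepsilon}).\tag{10}$$
If $\alpha\notin\mathbb N$, there is a polynomial $P_\theta$ of degree at most $n-1$ such that
$$H=P_\theta(r)+2^{-\alpha}N\,\Gamma(-\alpha)\,h(z)+R,\qquad\partial_r^{\,l}R=O(r^{\alpha+\varepsilon-l})\quad(0\le l\le n).\tag{11}$$
The error bounds are uniform in $\theta$ and for $p$ in compact subsets of $D\cap\mathbb R^4\cap\{n-1\le\alpha<n\}$. In particular, they remain uniform as $\alpha\downarrow n-1$ when $n\geq2$.

*Proof.* Use (8) with $c=\theta$. The derivatives of $J_c$ are bounded near $0$. By (7),
$$\Phi(\theta+it)+\Phi(\theta-it)=e^{-\alpha t}\big(\sin(\eta_1+\alpha\theta)+O(e^{-\kappa t})\big).$$
Fix $0<\varepsilon<\min(\kappa,n-\alpha)$ and substitute $x=\cosh t$. Then
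$$(-\partial_r)^nH=O(1)+2^{-\alpha}N\int_{\cosh3}^\infty e^{-rx}x^{n-\alpha-1}\big(\sin(\eta_1+\alpha\theta)+O(x^{-\varepsilon})\big)\,dx,$$
which gives (10). The error in (10) is integrable at $0$, uniformly, because $\alpha-n+\varepsilon\ge-1+\varepsilon$. Integrating it $n$ times from $0$ gives (11). ∎

**Lemma 7.** Let $\tau_\rho$ be the hitting time of $\{|z|=\rho\}$. For small fixed $\rho$ and $z\in W$ with $|z|\le\rho$,
$$\sup_z\mathbb E_z[\tau_\rho\wedge T]<\infty,\qquad\mathbb P_z(\tau_\rho<T)\asymp|z|^\alpha .$$

*Proof.* The function $h=\Im(e^{i\eta_1}z^\alpha)$ is harmonic and satisfies $\partial_{v_j}h=0$ on face $j$. Also $h\asymp r^\alpha$, because $\eta_1+\alpha\theta\in[\eta_1,\pi-\eta_2]$. For $\xi>0$,
$$\mathcal Lh^\xi=\tfrac12\xi(\xi-1)\alpha^2h^{\xi-2}r^{2\alpha-2}+O(r^{\xi\alpha-1}).$$
For $\xi<\min(1,2/\alpha)$, this is at most a negative constant near $0$. Itô's formula then gives the first claim.

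For $\xi=1+1/(2\alpha)$, the functions $h_\pm=h\pm h^\xi$ satisfy $\pm\mathcal Lh_\pm\ge0$ and $h_\pm\asymp r^\alpha$ near $0$. Optional stopping at $\tau_\rho\wedge T$ gives the second claim. ∎

### Proof of Theorem 2

Let $g(z)=\mathbb P_z(T=\infty)$. By Theorem 1, $g$ is smooth away from $0$, with $\mathcal Lg=0$ and $\partial_{v_j}g=0$ on face $j$. By the strong maximum principle and Hopf's lemma, either $g\equiv0$ or $g>0$ on $W\setminus\{0\}$. Near $0$ we have $g(z)=\mathbb E_z[g(Z_{\tau_\rho});\tau_\rho<T]$. So Lemma 7 shows that either $g\equiv0$ or $g\asymp r^\alpha$ near $0$.

Suppose first that $\alpha\notin\mathbb N$. Insert (11) into $e^{\mu\cdot z}g(z)=e^{\mu\cdot z}-H(mz)$. The terms of integer degree at most $n-1$ must cancel, since $g=O(r^\alpha)$. Thus
$$e^{\mu\cdot z}g(z)=-\Gamma(-\alpha)\,N\,(m/2)^\alpha\,h(z)+O(r^{\alpha+\varepsilon}),\tag{12}$$
with the uniformity stated in Lemma 6. In particular, $g\equiv0$ if and only if $N=0$.

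The vectors $-v_1$ and $-v_2$ have arguments $-\eta_1$ and $\gamma-\eta_1$. Hence $\pi-b_1$ and $\pi-b_2$ are the distances in $\mathbb R/2\pi\mathbb Z$ from $\phi$ to $0$ and to $\gamma$, respectively.

*Case $\alpha<1$.* Here $\gamma>\pi\ge|b_1-b_2|$, and $b_1+b_2\le\gamma$ by (4). So $N=0$ exactly when $b_1+b_2=\gamma$. This says that the two distances sum to $2\pi-\gamma$, which happens exactly when $\gamma\le\phi\le2\pi$. The constant is read from (12).

*Case $\alpha>1$, $\alpha\notin\mathbb N$.* Here $\gamma<\pi$. For $\phi$ in $[\gamma,\pi]$, $[\pi,\pi+\gamma]$ or $[\pi+\gamma,2\pi]$, we have respectively $b_2-b_1=\gamma$, $b_1+b_2=\gamma$ or $b_1-b_2=\gamma$. In each case $N=0$.

For $\phi<\gamma$, we have $b_1=\pi-\phi$ and $b_2=\pi-\gamma+\phi$. The four numbers $\gamma\pm b_1\pm b_2$ are then $2\pi$, $2\gamma-2\pi$, $2\phi$ and $2\gamma-2\phi$. By (G1), $G(2\gamma)=2\sin(\pi\alpha)\,G(2\gamma-2\pi)$. Hence
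$$N=\frac{2\sin\pi\alpha}{\pi K\,G(2\phi)\,G(2\gamma-2\phi)}\neq0 .$$
The identity $-\Gamma(-\alpha)\sin\pi\alpha=\pi/\Gamma(1+\alpha)$ gives the stated constant.

*Case $\alpha\in\mathbb N$.* Decrease $\eta_2$ slightly. This increases $\alpha$ and preserves whichever of $\phi\ge\gamma$ or $\phi<\gamma$ holds. By Theorem 1, $g(z)$ is continuous in $\eta_2$. The stated constant is also continuous, and the error in (12) is uniform. Both conclusions therefore pass to the limit. ∎

### Proof of Theorem 4

(a) If $N=0$, then (9) shows that $H$ is an exponential polynomial in a sector, hence on all of $W$ by analyticity. If $N\ne0$, then (10) shows that $\partial_r^nH$ is unbounded near $0$, which is impossible for an exponential polynomial. The zeros of $N$ are read from (G2), since $\gamma\pm b_1\pm b_2>-2\pi$. For $\mu=0$ we have $b_1=b_2=\pi/2$ and $\gamma-\pi=\beta(1-\alpha)$, which gives the last statement.

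(b) We first recover the moment bound of [MW]. Optional stopping for $h(Z)$ gives $\mathbb P_z(\tau_\rho<T)=O(\rho^{-\alpha})$ as $\rho\to\infty$. Lemma 7, scaling and the Markov property give $\mathbb P_z(\tau_\rho\wedge T>t)\le2e^{-c't/\rho^2}$ for some $c'>0$. Taking $\rho=\sqrt t/\log t$ shows that $\mathbb E_zT^\xi<\infty$ for all $0<\xi<\alpha/2$.

Consequently, for each such $\xi$, the function $H(\sqrt{2\lambda}\,z)=\mathbb E_ze^{-\lambda T}$ is a polynomial in $\lambda$ plus $O(\lambda^\xi)$ as $\lambda\to0$. For $\alpha\notin\mathbb N$, this forces the polynomial $P_\theta$ in (11) to be even.

Let $M=\lfloor\alpha/2\rfloor+1$, so that $M\le n$. Applying $(-\partial_\lambda)^M$ removes the polynomial part. The duplication formula for $\Gamma$ then gives
$$\mathbb E_z[T^Me^{-\lambda T}]=\tfrac\alpha2\,\Gamma(M-\tfrac\alpha2)\,8^{-\alpha/2}\,C'\,h(z)\,\lambda^{\alpha/2-M}+O(\lambda^{(\alpha+\varepsilon)/2-M}),\tag{13}$$
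where $C'=N\,\Gamma(\frac{1-\alpha}2)/(\alpha\sqrt\pi)$. Since
$$G(\gamma+\pi)=2\cos\tfrac{\pi\alpha}2\;G(\gamma-\pi),\qquad\Gamma(\tfrac{1-\alpha}2)\,\Gamma(\tfrac{1+\alpha}2)=\frac{\pi}{\cos(\pi\alpha/2)},$$
we have $C'=C_*$. As in the proof of Theorem 2, uniformity extends (13), with the constant $C_*$, to integer $\alpha$.

Karamata's Tauberian theorem now gives
$$\mathbb E_z[T^M;\,T\le t]\sim\frac{\alpha/2}{M-\alpha/2}\;8^{-\alpha/2}\,C_*\,h(z)\,t^{M-\alpha/2}.$$
Integration by parts gives the tail of $T$. ∎

## 7. Infinity: proof of Theorem 3

We use two consequences of (G2) and of $\gamma+b_1+b_2<Q$.

* Since $\gamma-b_1-b_2=-(d_1+d_2)$, we have $N>0$ if $d_1+d_2<0$, and $N=0$ if $d_1+d_2=0$.
* Suppose that $\sigma_1>0$ and that $\beta+\sigma_1-\sigma_2=2\theta+d_1-d_2$ is positive. Then all arguments in (1) lie in $(0,Q)$, so $A_{1,0}$ is holomorphic and positive. The symmetric statement holds for $A_{2,0}$.

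### Interior directions

*Case $d<0$.* The sum in (3) is empty. All arguments of $G$ in $\Phi(\theta)$ lie in $(0,Q)$, so $N\Phi(\theta)>0$. Laplace's method gives the result.

*Case $d>0$.* Use (9) with an admissible $c$ such that $|c-\theta|<\min(d,\pi/2)$, and note that $d<\pi$. The terms $(j,0)$ with $d_j=d$ are present and have positive constant coefficients. Every other term has $|\sigma_j-\theta_{j,n}|<d$ and is exponentially smaller. So is the integral, which is $O(e^{-r\cos(c-\theta)})$.

*Case $d_1=0>d_2$.* For $c$ slightly larger than $\theta$, the sum in (9) is empty. Move the line to $\Re s=\theta$, where $\Phi$ has a simple pole. This gives $\frac12A_{1,0}e^{-r}$ plus a principal value integral. Pairing $t$ with $-t$ shows that the latter is $O(r^{-1/2}e^{-r})$. The case $d_2=0>d_1$ is symmetric.

*Case $d_1=d_2=0$.* Here $N=0$. Taking $c$ on either side of $\theta$ in (9) gives $H=A_{1,0}e^{-r}=A_{2,0}e^{-r}$.

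### The face $\theta=0$

Here $u_1=-d_1$ and $u_3=-d_2$.

*Case $d<0$.* By (3) and (6),
$$H(r)=N\int_{\mathbb R}e^{-r\cosh t}\,w(t)\,dt,\tag{14}$$
and $Nw(t)\,dt$ is a probability measure because $H(0)=1$. The function $w$ has a double zero at $0$. Laplace's method gives $\nu=-3/2$ and
$$C=(2\pi)^{3/2}\beta^{-1}N\sin\eta_1\prod_aG(u_a)^2 .$$

*Case $d=0$.* Approach this case from $d<0$ by slightly decreasing each $b_j$ for which $d_j=0$.

If $d_1\ne d_2$, then (14) persists by dominated convergence, since $t^2|G(u+it)|^2$ is bounded for small $t$ and small $u\ge0$. Now $w$ extends continuously to $0$ with $w(0)>0$. So $\nu=-1/2$ and $C=\sqrt{2\pi}\,Nw(0)$.

If $d_1=d_2=0$, then $N\to0$, while $w(t)=O(e^{-\alpha|t|})$ uniformly outside any neighbourhood of $0$. The probability measures therefore converge to the point mass at $0$, and $H(r)=e^{-r}$.

*Case $d>0$.* Use (9) with small admissible $c>0$. The leading terms are $(1,0)$ if $d_1=d$, and both $(2,0)$ and $(2,1)$ if $d_2=d$. By (2),
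$$A_{2,0}+A_{2,1}=A_{2,0}\,\frac{\sin\eta_1\,\sin d_2}{\sin\frac{d_2-d_1}2\;\sin\frac{d_2+u_2}2}.\tag{15}$$
When $d_2>0$, we have $0<d_2+u_2=\gamma+b_1+b_2-2\beta-2\eta_2<2\pi$.

If $d_1>d_2$, then $\nu=0$ and $C=A_{1,0}>0$. If $d_2>d_1$, then $\nu=0$ and $C$ is the positive number (15).

Finally, suppose $d_1=d_2>0$. Perturb along a generic line with parameter $\zeta=d_1-d_2$. By (1), $A_{1,0}=\widetilde A\,G(\zeta)$, where $\widetilde A$ is holomorphic and is positive at $\zeta=0$. The expression (15) also has a simple pole in $\zeta$. The two residues are opposite, because $H$ is regular in $\zeta$ and all other terms have smaller exponential order in $r$. Letting $\zeta\to0$, the leading terms sum to
$$\big(\widetilde A\sqrt{\beta/\pi}\;r\sin d+O(1)\big)\,e^{-r\cos d}.$$
Thus $\nu=1$ and $C=\widetilde A\sqrt{\beta/\pi}\,\sin d>0$. ∎

## References

[DM] A. B. Dieker, J. Moriarty, Reflected Brownian motion in a wedge: sum-of-exponential stationary densities, *Electron. Commun. Probab.* 14 (2009).

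[EFH] P. A. Ernst, S. Franceschi, D. Huang, Escape and absorption probabilities for obliquely reflected Brownian motion in a quadrant, *Stochastic Process. Appl.* 142 (2021); arXiv:2101.01246.

[F] S. Franceschi, How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey, arXiv:2606.06187 (2026).

[FF] J. Flin, S. Franceschi, Reflected Brownian motion in a wedge: sum-of-exponential absorption probability at the vertex and differential properties, *ALEA* 21 (2024), 1195–1214.

[FR] S. Franceschi, K. Raschel, A dual skew symmetry for transient reflected Brownian motion in an orthant, *Queueing Syst.* 102 (2022).

[H] J. M. Harrison, Reflected Brownian motion in the quarter plane: an equivalence based on time reversal, *Stochastic Process. Appl.* 150 (2022).

[HR] D. G. Hobson, L. C. G. Rogers, Recurrence and transience of reflecting Brownian motion in the quadrant, *Math. Proc. Cambridge Philos. Soc.* 113 (1993).

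[LLR] P. Lakner, Z. Liu, J. Reed, Reflected Brownian motion with drift in a wedge, *Queueing Syst.* 105 (2023).

[M] G. D. Malyuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, *Soviet Phys. Dokl.* 3 (1958).

[MW] M. Menshikov, R. J. Williams, Passage-time moments for continuous non-negative stochastic processes and applications, *Adv. Appl. Probab.* 28 (1996).

[R1] S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, *J. Math. Phys.* 38 (1997).

[R2] S. N. M. Ruijsenaars, A generalized hypergeometric function III. Associated Hilbert space transform, *Comm. Math. Phys.* 243 (2003).

[S] J. V. Stokman, Hyperbolic beta integrals, *Adv. Math.* 190 (2005); arXiv:math/0303178.

[SS] G. A. Sarkissian, V. P. Spiridonov, The endless beta integrals, *SIGMA* 16 (2020); arXiv:2005.01059.

[VW] S. R. S. Varadhan, R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985).
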